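\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\title{Filtered $F$-Crystals with Parahoric Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{{\mathbb{Z}_p}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
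\newcommand{\fX}{\mathfrak{X}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Lisse}{\operatorname{Lisse}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\rightiso}{\stackrel{\cong}{\rightarrow}}

\begin{document}

\begin{abstract}
Lovering attached a canonical strongly divisible filtered $F$-crystal with $G$-structure to a Shimura variety of abelian type at an odd prime of hyperspecial level. We construct such a model for every crystalline $\cG(\Zp)$-local system on a smooth formal scheme over $W(k)$, for every prime $p$ and every parahoric group $\cG$, provided that the Hodge cocharacter pairs with each root to at most $p-1$. This bound is sharp, and with $p-2$ in its place the construction is an equivalence of categories. We also show that on singular Shimura varieties of parahoric level there need be no model compatible with the universal abelian scheme: Weil classes can fail to extend to integral crystalline cohomology.
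\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A family of motives with $G$-structure and good reduction should have an integral crystalline realisation, which should be a torsor under the same group scheme as the $p$-adic \'etale realisation. On a Shimura variety the motives are usually missing and only the \'etale torsor is given. Lovering \cite{lo} identified what the crystalline torsor has to be. His \emph{crystalline canonical model} is a strongly divisible filtered $F$-crystal with $G$-structure whose fibres are the lattices produced by Kisin's $\fS$-modules. Using abelian varieties, he proved that it exists for Shimura varieties of abelian type at hyperspecial level when $p>2$, and in a weak form when $p=2$.

In this paper we ask which of these hypotheses are needed. On a smooth base one numerical condition replaces them all. Let $\cG/\Zp$ be a parahoric group scheme, let $K$ be a $p$-adic field of absolute ramification index $e$, and let $\fX/\cO_K$ be a smooth formal scheme. Consider a fibre functor with crystalline values
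$$\omega_{et}:\Rep_\Zp(\cG)\rightarrow\Lisse_\Zp(\fX_\eta).$$
We say that it has \emph{height at most $h$} if its Hodge cocharacter $\mu$ satisfies $\langle\alpha,\mu\rangle\le h$ for all roots $\alpha$. For $GL_n$ this means that the Hodge--Tate weights lie in an interval of length $h$. For a Shimura variety one can take $h=1$. Our main theorem, proved in \S\ref{S2}, holds for every prime $p$.

\begin{thm*}
Let $\omega_{et}$ be crystalline of height at most $h$.
\begin{enumerate}
\item If $eh\le p-1$, then $\omega_{et}$ comes from a $\cG$-torsor on the prismatic site of $\fX$. In particular Kisin's lattices are the fibres of a crystal with $\cG$-structure.
\item If $e=1$ and $h\le p-1$, then $\omega_{et}$ has a crystalline canonical model. For every $p$ this statement fails when $h=p$.
\item If $e=1$ and $h\le p-2$, then passing to the crystalline canonical model is an equivalence onto the strongly divisible filtered $F$-crystals with $\cG$-structure of height at most $h$.
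\end{enumerate}
\end{thm*}

In \S\ref{S3} we apply this to Shimura varieties. Their integral models at parahoric level are usually singular, and one would like the construction to extend over the singularities. In general it does not.

\begin{thm*}
\begin{enumerate}
\item Take a Shimura variety of any type with parahoric level at any prime $p$. A crystalline canonical model exists on every smooth formal model, over an unramified base, of an open subspace whose classical points are crystalline.
\item For every odd $p$ there is a Shimura variety of Hodge type and parahoric level $\cG(\Zp)$ on whose special fibre the Dieudonn\'e crystal, with its polarisation and endomorphisms, is not induced by any $\cG$-torsor on the crystalline site.
\end{enumerate}
\end{thm*}

Part (1) takes the smooth model as given: we construct no new integral models. The example in (2) is a moduli space of abelian fourfolds of Weil type for $\Q(\sqrt{-p})$.

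Let us compare with earlier work. At hyperspecial level, Imai--Kato--Youcis \cite{iky2} lifted Lovering's functor to prismatic $F$-gauges. Madapusi--Youcis \cite{my} extended this to $p=2$, to pre-abelian type for odd $p$, and, following \cite{bst}, to exceptional type for large $p$. Their methods are specific to minuscule $\mu$. For $GL_n$, part (1) of the main theorem goes back to Vasiu--Zink \cite{vz} and Liu--Moon \cite{lm} when $h=1$, and to Du--Liu--Moon--Shimizu \cite{dlms} when $eh<p-1$. Part (3) for $GL_n$ is relative Fontaine--Laffaille theory \cite{fal,iky3,wu}. Applying the result for $GL_n$ to the adjoint representation of a reductive group requires $2eh<p-1$, and says nothing about other parahorics. The possibility of a parahoric theory based on Ansch\"utz's theorem \cite{an} is raised in the introduction of \cite{iky1}. Over a point, bounds on $\langle\alpha,\mu\rangle$ are used by Booher--Levin \cite{bl}.

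The main step is to extend a torsor over $W[[t_1,\dots,t_d,u]]$ across $p=u=0$. Every point of the open polydisc gives a point of the affine Grassmannian over $k((u))$, and the torsor extends if these all agree. When $eh<p$, Frobenius preserves the relation of giving the same point. It also contracts the polydisc to its centre, and this forces all the points to agree. This treats reductive groups, and dilatations then give all parahorics. Strong divisibility comes from the integrality of parallel transport to order $p-1$, an idea we take from Gee--Liu--Savitt \cite{gls} and Bartlett \cite{bar}. The equivalence adapts the approximation argument of Caruso--Liu \cite{cl}. The example in height $p$ rests on a phenomenon found by Ogus \cite{og}.

\section{Filtered $F$-crystals with $\cG$-structure}
\label{S2}

\subsection{Crystalline canonical models}

\subsubsection{}
Let $k$ be a perfect field of characteristic $p$, let $W=W(k)$, and let $K/W[1/p]$ be totally ramified of degree $e$, with Eisenstein polynomial $E(u)$. If $e=1$ we take $E=p-u$. Let $\fX/\cO_K$ be a smooth $p$-adic formal scheme with special fibre $X_0$. Let $\cG/\Zp$ be a parahoric model of a connected reductive group, with Lie algebra $\fg$.

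A fibre functor is an exact $\Zp$-linear tensor functor on $\Rep_\Zp(\cG)$. Those with values in vector bundles are the same as torsors $\cP$ \cite{br}. We write $\cP_V$ for the bundle attached to $V$, and $\ad\cP=\cP_\fg$.

Let $\omega_{et}$ be a fibre functor with values in crystalline lisse $\Zp$-sheaves on $\fX_\eta$, and let $\omega_\eta$ be the associated functor to filtered $F$-isocrystals. Having height at most $h$ means that the jumps of the filtration on $\omega_\eta(\fg)$ lie in $[-h,h]$.

\subsubsection{}
\label{defs}
Let $\fM$ be Kisin's functor from crystalline lattices to $\fS$-modules \cite[1.2.1]{kis2}. A \emph{canonical lattice} for $\omega_{et}$ is a fibre functor $\omega_{crys}$ to finite locally free crystals on $X_0/W$, with an identification $\omega_{crys}[1/p]=\omega_\eta$, having the following property. For each finite extension $K'/K$ and each $x\in\fX(\cO_{K'})$ with reduction $\bar x$,
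$$\bar x^*\omega_{crys}(V)=\phi^*\fM(x^*\omega_{et}(V))/u\quad\text{inside }D_{crys}(x^*\omega_{et}(V)[1/p]).$$

Suppose $e=1$, and give $\omega_{crys}(V)$ the filtration induced from $\omega_\eta(V)$. We call $\omega_{crys}$ a \emph{crystalline canonical model} if it is a fibre functor to \emph{filtered $F$-crystals}. By this we mean crystals $D$ on $\fX$ with a Frobenius $\varphi$ on $D[1/p]$ and a Griffiths transversal filtration with locally free graded pieces, such that
$$\varphi\Big(\sum_i p^{-i}\phi^*\Fil^iD\Big)=D$$
for every local Frobenius lift $\phi$. Exact sequences are required to be exact on graded pieces. This is the definition of \cite[\S3.1]{lo}, except that we impose the lattice condition at ramified points too. The Frobenius condition of \emph{loc.\ cit.} holds because $\varphi$ is taken from $\omega_\eta$.

On a smooth affine formal $W$-scheme with a Frobenius lift, a section of $D[1/p]$ lies in $D$ if it is integral at every Teichm\"uller point. So a canonical lattice is unique. It follows that its formation commutes with pullback in $\fX$ and pushout in $\cG$.

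\subsubsection{}
\label{input}
We use the following three facts from integral $p$-adic Hodge theory.

(P1) \'Etale realisation is a tensor equivalence from analytic prismatic $F$-crystals on $\fX$ to crystalline lisse $\Zp$-sheaves \cite[Theorem A]{gr}, \cite{dlms}, and it is exact in both directions \cite[Proposition 1]{iky1}. Thus $\omega_{et}$ amounts to a $\cG$-torsor $\cP(A)$ on $\Spec A\setminus V(p,I)$ for each prism $(A,I)$ over $\fX$, with an isomorphism
$$\Phi:\phi^*\cP(A)[1/I]\rightiso\cP(A)[1/I],$$
compatibly with base change. The equivalence commutes with pullback in $\fX$, and over a point it recovers $\fM$ \cite[\S7]{bs2}.

(P2) Let $B\to B_0$ be a $p$-complete, $p$-torsion free divided power thickening of an affine $X_0$-scheme, with a Frobenius lift. The Frobenius map $B_0\to B/p$ makes $(B,(p))$ a prism over $X_0$. Evaluation on these prisms turns a prismatic crystal into a crystal on $X_0/W$, and it turns $(\cP,\Phi)$ into the $F$-isocrystal $\omega_\eta$ \cite{bs2,gr}.

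Locally $\fX=\Spf(R\otimes_W\cO_K)$, with $R$ formally smooth over $W$. Choose any Frobenius lift $\phi$ on $R$ and put
$$\fS=R[[u]],\qquad \phi(u)=u^p,\qquad U=\Spec\fS\setminus V(p,u).$$
The prism $(\fS,(E))$ covers the final object, and its self-products $\fS^{(n)}$ are flat over $\fS=\fS^{(0)}$ \cite[\S3]{dlms}. We write $\cP$ for $\cP(\fS)$.

When $e=1$ we have $\fS=R[[E]]$. Let $S$ be the $p$-adic completion of $R[u,E^n/n!]$, which maps to $\hat\fS=R[1/p][[E]]$. Let $D=\phi^*\cP|_{u=0}$, which is the value on the prism $(R,(p))$. The two maps of prisms $R\to S$ and $\phi:\fS\to S$ give an isomorphism
$$Y:D\otimes_RS\rightiso\phi^*\cP\otimes_\fS S$$
which is the identity at $u=0$. For now, $D$ and $Y$ are defined only after inverting $p$.

(P3) If $\omega_{et}$ has height at most $h$, then $E^h\Phi(\phi^*\ad\cP)\subset\ad\cP$. If $e=1$, then $\Phi\circ Y$ carries the Rees lattice
$$\cR_V=\sum_iE^{-i}\Fil^iD_V[1/p]\otimes\hat\fS$$
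onto $\cP_V\otimes\hat\fS$. Over a point both statements are contained in the construction of $\fM$ \cite[\S1.2]{kis1}. In general they assert the vanishing of certain elements of $R[1/p][u]/E^n$, which can be tested at Teichm\"uller points.

\subsubsection{}
\label{hartogs}
The sequence $(p,u)$ is regular, so $H^0(U,\cO)=\fS$, and this persists after flat base change. Hence a torsor $\cP$ on $U$ extends to $\fS$ if and only if $\Spec H^0(\cP,\cO_\cP)$ is a torsor over $\fS$. The extension is unique, and its existence can be checked after a jointly faithfully flat family of base changes.

\subsection{Extending torsors: reductive case}

\subsubsection{}
\label{local}
Suppose that $k$ is algebraically closed, that $R=W[[t_1,\dots,t_d]]$, and that $\phi$ preserves $J=(t_1,\dots,t_d)$. Then $\phi(t_i)\in t_i^p+pJ$, so $\phi^n(J)\subset\fm_R^nJ$. Define $\fS$ and $U$ as above.

Let $\cO$ be the ring of integers of a finite extension of $\Q_p$, with $\phi$ acting trivially. Then $R\otimes_\Zp\cO$ is a finite product of rings $R_j=W_j[[t_1,\dots,t_d]]$, permuted by $\phi$, where each $W_j$ is a discrete valuation ring finite over $W$. Put $\fS_j=R_j[[u]]$ and $U_\cO=\coprod U_j$.

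\begin{prop}
\label{red}
Let $\cH/\cO$ be a split reductive group and $\cQ$ an $\cH$-torsor on $U_\cO$. Let $\Phi:\phi^*\cQ[1/E]\rightiso\cQ[1/E]$ satisfy $E^h\Phi(\phi^*\ad\cQ)\subset\ad\cQ$. If $eh\le p-1$, then $\cQ$ is trivial.
\end{prop}

\subsubsection{}
The proof takes up the rest of this subsection. An \emph{arc} on $R_j$ is a local homomorphism $v:R_j\to O_v$ to a complete discrete valuation ring of characteristic zero which induces an isomorphism of residue fields. We use $v$ to identify the residue field of $O_v$ with $k$. The composite $v\phi$ is again an arc, on a possibly different factor.

The pullback $v^*\cQ$ is a torsor on the punctured spectrum of $O_v[[u]]$. It extends uniquely to a torsor $\cQ_v$ over $O_v[[u]]$ \cite[6.13]{cts}. Let $L_v$ be the reduction of $\cQ_v$ to $k[[u]]$. It does not change if $O_v$ is enlarged.

For arcs on the same $R_j$, all the $L_v$ are \emph{lattices} in one torsor $\cQ|_{k((u))}$, that is, extensions of it over $k[[u]]$. Two lattices $L,L'$ have a relative position $\nu$, a dominant cocharacter. Put
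$$\delta(L,L')=\max_\alpha\langle\alpha,\nu\rangle=\min\{n\ge0:u^n\ad L\subset\ad L'\}.$$
This is symmetric and satisfies the triangle inequality. Pullback by the Frobenius of $k[[u]]$ multiplies it by $p$.

\begin{lem}
\label{key}
Let $v,w$ be arcs on $R_j$.
\begin{enumerate}
\item If $L_v\ne L_w$, then $\delta(L_v,L_w)\ge2$.
\item If $L_v=L_w$, then $L_{v\phi}=L_{w\phi}$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), choose a central extension $\tilde\cH$ of $\cH$ by a split torus such that $\tilde\cH^{der}$ is simply connected. The ring $\fS_j$ is regular and strictly henselian. So $\operatorname{Pic}(U_j)=0$, and $H^2(U_j,\mathbb G_m)=0$ by purity for the Brauer group \cite{ce}. Therefore $\cQ$ lifts to an $\tilde\cH$-torsor on $U_j$, and each character of $\tilde\cH$ gives a trivial line bundle. The relative position of the two lifted lattices is thus killed by all characters of $\tilde\cH$, so it lies in the coroot lattice. A nonzero element of the coroot lattice is not minuscule, which proves (1).

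For (2), the lattice which $v$ attaches to $\phi^*\cQ$ is $\phi^*L_{v\phi}$. The inclusion $E^h\Phi(\phi^*\ad\cQ)\subset\ad\cQ$ pulls back along $v$ and extends over $O_v[[u]]$. Since $E$ reduces to $\pm u^e$, we get $\delta(\Phi(\phi^*L_{v\phi}),L_v)\le eh$. The same holds for $w$. If $L_v=L_w$, then
$$p\,\delta(L_{v\phi},L_{w\phi})\le 2eh<2p,$$
and (1) applies.
\end{proof}

\subsubsection{}
\label{param}
We next put the $L_v$ into a projective family. Choose a closed immersion $\cH\subset GL_n$, and let $\cM$ be the resulting bundle on $U_j$. As $\fS_j$ is regular local, the projective $\fS_j[1/u]$-module $\cM[1/u]$ is stably free. After adding a trivial representation we may choose a basis of it. Then for some $r$
$$u^r\cO_{U_j}^n\subset\cM\subset u^{-r}\cO_{U_j}^n.$$
Let $\Omega=u^{-r}\fS_j^n/u^r\fS_j^n$, a finite free $R_j$-module, and let $N\subset\Omega[1/p]$ be the image of $\cM[1/p]$. For a finite $R_j$-module $Q$, the module $\operatorname{Tor}_1^{R_j}(\Omega[1/p]/N,Q)$ is killed by $u^{2r}$. It embeds in $\cM[1/p]\otimes_{R_j} Q$, which has no $u$-torsion, so it vanishes. Hence $N$ is a direct summand of $\Omega[1/p]$.

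Let $Z$ be the closure of the corresponding $R_j[1/p]$-point in the Grassmannian of $\Omega$. It is integral, and it is projective and birational over $R_j$. Let $Z_0$ be its closed fibre. An arc $v$ lifts uniquely to $Z$, and so has a \emph{centre} in $Z_0(k)$.

By the same Tor argument, the bundle attached to $\cQ_v$ defines a direct summand of $\Omega\otimes O_v$. It agrees with $v^*N$ after inverting $p$, so it is the lift of $v$. The centre of $v$ is therefore the $GL_n$-lattice attached to $L_v$. This determines $L_v$, because $\cH$ is closed in $GL_n$. So $L_v=L_w$ if and only if $v$ and $w$ have the same centre.

\begin{lem}
\label{bounds}
There are integers $C$ and $m$ such that, for every $j$:
\begin{enumerate}
\item each closed point of $Z_0$ is the centre of an arc $w$ with $\ord_{O_w}(p)\le C$;
\item if $w(J)\subset p^mO_w$, then $w$ has the same centre as the arc $o:R_j\to R_j/J=W_j$.
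\end{enumerate}
\end{lem}
\begin{proof}
For (1), by noetherian induction it suffices to treat a dense open subset of each irreducible closed $T\subset Z_0$. Let $Z'$ be the normalised blow-up of $Z$ along $T$, and choose a component $T'$ of the exceptional divisor which dominates $T$. Along a dense open subset of $T'$, both $T'$ and $Z'$ are regular and the divisor of $p$ is $aT'$ for a fixed $a$. Through each closed point of this subset there is a regular formal curve transverse to $T'$, and this is an arc with $\ord(p)=a$. The image of the subset contains a dense open subset of $T$.

For (2), we have $\operatorname{Pic}(R_j[1/p])=0$. So $N$ has Pl\"ucker coordinates $f_i\in R_j$, and they generate an ideal containing $p^{m-1}$ for some $m$. If $w(J)\subset p^mO_w$, then $w(f_i)\equiv w(o(f_i))$ modulo $p^m$. The two points of projective space then have the same reduction.
\end{proof}

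\subsubsection{}
We can now prove (\ref{red}). Let $v$ be an arc on $R_j$ and put $s=Cm$. The map $\phi^s$ is finite and flat, so after enlarging $O_v$ we can write $v=v'\phi^s$ for an arc $v'$. By (\ref{bounds} (1)) there is an arc $w$ with $L_w=L_{v'}$ and $\ord_{O_w}(p)\le C$. Then $w\phi^s(J)\subset p^mO_w$, and (\ref{key} (2)) and (\ref{bounds} (2)) give
$$L_v=L_{w\phi^s}=L_o.$$
So $Z_0$ is a single point. Hence $Z$ is finite and birational over the normal ring $R_j$, and $Z=\Spec R_j$.

This means that $N\cap\Omega$ is a direct summand of $\Omega$. Its preimage $M\subset u^{-r}\fS_j^n$ is an $\fS_j$-module extending $\cM$. The quotient $u^{-r}\fS_j^n/M$ is finite free over $R_j$, so it has depth at least $\dim\fS_j-1$. By the Auslander--Buchsbaum formula, $M$ is free. Thus $\cQ$ is given by a map $U_j\to GL_n/\cH$. The target is affine \cite[\S6]{cts}, so the map extends to $\fS_j$. Finally, torsors under a smooth group over $\fS_j$ are trivial. \qed

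\subsection{Extending torsors: parahoric case}

\subsubsection{}
We recall some facts about dilatations \cite[\S1]{ww}. Let $\cH/\cO$ be a smooth affine group with special fibre $\bar\cH$, and let $\varpi\in\cO$ be a uniformiser. Let $Z\subset\bar\cH$ be a smooth closed subgroup. The \emph{dilatation} $\cH'$ of $\cH$ along $Z$ is obtained by adjoining $f/\varpi$ for all functions $f$ vanishing on $Z$. A map from a flat $\cO$-scheme to $\cH$ lifts to $\cH'$ exactly when its reduction factors through $Z$. The group $\cH'$ is smooth, and $\bar\cH'$ is an extension of $Z$ by a vector group.

\begin{lem}
\label{chain}
For a suitable finite extension $\cO$ of $\Zp$ there is a chain
$$\cG_\cO=\cH_n\to\dots\to\cH_1\to\cH_0$$
in which $\cH_0$ is split reductive, $\cH_{i+1}$ is the dilatation of $\cH_i$ along the image $Z_i$ of the special fibre of $\cG_\cO$, and every quotient $\bar\cH_i/Z_i$ is affine.
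\end{lem}
\begin{proof}
The barycentre of the facet of $\cG$ becomes hyperspecial over some finite splitting field. Let $\cH/\cO$ be the corresponding reductive model. The bounded group $\cG(W(\bar{\mathbb F}_p))$ fixes this point, so it lies in $(\Res_{\cO/\Zp}\cH)(W(\bar{\mathbb F}_p))$. By \cite[1.7.6]{bt} there is a homomorphism $\rho:\cG_\cO\to\cH$ which is an isomorphism on generic fibres. Among all triples $(\cO,\cH,\rho)$ with these properties, choose one for which the image $Z\subset\bar\cH$ of the special fibre has least dimension.

We claim that $Z$ is reductive. If not, the Borel--Tits theorem gives a cocharacter $\lambda$ of $\bar\cH$ whose parabolic $P_\lambda$ contains $Z$ and satisfies $R_u(Z)\subset R_u(P_\lambda)$. Lift $\lambda$ to $\cH$. Choose finitely many generators $f$ of $\cO[\cH]$ with
$$f(\lambda(z)g\lambda(z)^{-1})=z^{n_f}f(g).$$
If $n_f<0$, then $f$ vanishes on $P_\lambda$, so $\varpi$ divides $\rho^*f$. Take an extension $\cO'/\cO$ of ramification index larger than every $|n_f|$, with uniformiser $\varpi'$. Then $\lambda(\varpi')\rho\lambda(\varpi')^{-1}$ is defined over $\cO'$. Its reduction is that of $\rho$ followed by the projection of $P_\lambda$ to its Levi subgroup. This has a smaller image, a contradiction.

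Put $\cH_0=\cH$ and define the $\cH_i$ inductively; $\cG_\cO$ maps to each of them. Suppose that $f\in\cO[\cG]$ and $\varpi^af\in\cO[\cH_i]$ with $a\ge1$. Then $\varpi^af$ vanishes on $Z_i$, so $\varpi^{a-1}f\in\cO[\cH_{i+1}]$. As $\cO[\cG]$ is finitely generated, $\cH_n=\cG_\cO$ for some $n$.

The quotient $\bar\cH_0/Z_0$ is affine because $Z_0$ is reductive. For $i\ge1$, let $N_i$ be the vector group $\ker(\bar\cH_i\to Z_{i-1})$. Since $Z_i$ surjects onto $Z_{i-1}$, we have $\bar\cH_i/Z_i=N_i/(N_i\cap Z_i)$, which is affine.
\end{proof}

\begin{prop}
\label{par}
In the situation of (\ref{local}), let $\cP$ be a $\cG$-torsor on $U$. Let $\Phi:\phi^*\cP[1/E]\rightiso\cP[1/E]$ satisfy $E^h\Phi(\phi^*\ad\cP)\subset\ad\cP$. If $eh\le p-1$, then $\cP$ extends to $\fS$.
\end{prop}
\begin{proof}
Let $\kappa$ be an algebraic closure of the fraction field of $R/p$. There is a faithfully flat map $\fS_{(p,u)}\to W(\kappa)[[u]]$. By Ansch\"utz's theorem \cite{an}, torsors under a parahoric group on the punctured spectrum of $W(\kappa)[[u]]$ extend. So $\cP$ extends over $\fS_{(p,u)}$, and hence over an open set $U'\supset U$ whose complement has codimension at least $3$.

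Take a chain as in (\ref{chain}), and let $\cP_i$ be the $\cH_i$-torsor on $U'_\cO=\coprod U_j'$ induced by $\cP$. The condition on $\Phi$ is automatic away from $E=0$, so on $U$ it can be checked after inverting $p$. It therefore holds for $\cP_0$. By (\ref{red}), $\cP_0$ is trivial on $U_\cO$. The trivialisation extends over $U_\cO'$, since $\cP_0$ is affine over $U'_\cO$.

Suppose that $\cP_i$ is trivial. Modulo $\varpi$, the torsor $\cP$ induces a $Z_i$-subtorsor $\mathcal T$ of $\cP_i$, that is, a map $U'_j/\varpi\to\bar\cH_i/Z_i$. The target is affine, and the complement of the source in $\Spec\fS_j/\varpi$ has codimension at least $2$. So the map extends to $\fS_j/\varpi$. As $Z_i$ and $\cH_i$ are smooth and $\fS_j$ is strictly henselian and complete, it lifts to $\cH_i(\fS_j)$. Thus $\cP_i$ has a section whose reduction lies in $\mathcal T$. By the universal property of dilatations, applied \'etale locally, this section lifts to $\cP_{i+1}$.

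By induction $\cP$ is trivial on $U_\cO$, and we conclude by (\ref{hartogs}).
\end{proof}

\begin{thm}
\label{lattice}
Let $\fX/\cO_K$ be smooth and let $\omega_{et}$ be crystalline of height at most $h$, with $eh\le p-1$. Then the torsors $\cP(A)$ extend uniquely to a $\cG$-torsor on the prismatic site of $\fX$, and $\omega_{et}$ has a canonical lattice.
\end{thm}
\begin{proof}
We work locally as in (\ref{input}). The completions of $R\otimes_WW(\bar k)$ at the closed points of its special fibre are rings as in (\ref{local}), with $J$ the ideal of the Teichm\"uller section. By (P3), (\ref{par}) and (\ref{hartogs}), $\cP$ extends to $\fS$. The descent datum extends because the $\fS^{(n)}$ are flat over $\fS$. The local extensions glue by uniqueness.

By (P2) we obtain a crystal with $\cG$-structure inside $\omega_\eta$. Let $x\in\fX(\cO_{K'})$. By (P1), the pullback of the prismatic torsor to $x$ has $\fS$-modules $\fM(x^*\omega_{et}(V))$. Its value on the Witt vectors of the residue field of $K'$, viewed as a prism as in (P2), is therefore $\phi^*\fM(x^*\omega_{et}(V))/u$.
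\end{proof}

\subsection{Strong divisibility}
For the rest of \S\ref{S2} we assume $e=1$.

\begin{lem}
\label{exp}
Let $D$ be a filtered $\cG$-torsor over $R[1/p]$ of height at most $h$. Let $\hat A$ be an $R[1/p]$-algebra which is complete for a nonzerodivisor $E$, and put $\cR_V=\sum_iE^{-i}\Fil^iD_V\otimes\hat A$. An automorphism $g$ of $D\otimes\hat A$ with $g\equiv1$ modulo $E^{\max(h,1)}$ preserves every $\cR_V$.
\end{lem}
\begin{proof}
We have $\log g\in E^h\ad D\otimes\hat A\subset\cR_\fg$. The action $\fg\otimes V\to V$ is a map of representations, so $\cR_\fg$ preserves $\cR_V$. Now exponentiate $\pm\log g$.
\end{proof}

\begin{thm}
\label{main}
Let $\fX/W$ be smooth and let $\omega_{et}$ be crystalline of height at most $p-1$. Then its canonical lattice is a crystalline canonical model.
\end{thm}
\begin{proof}
Take any small affine open $\Spf R$ with any Frobenius lift. By (\ref{lattice}), the torsors $\cP$ and $D$ and the isomorphism $Y$ of (\ref{input}) are now defined without inverting $p$. Consider the ring
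$$B=\fS/(uE^{p-1})=R\times_{R/p^{p-1}}R[E]/(E^{p-1}),$$
where the first projection sets $u=0$, that is, $E=p$. For $n\ge p$ we have $p^{p-1}\mid p^n/n!$. So $E^n/n!=(p^n/n!,0)$ lies in $B$, and $\fS\to B$ extends to $S\to B$. As $\cG$ is smooth, $Y\otimes_SB$ lifts to an isomorphism
$$Y':D\otimes_R\fS\rightiso\phi^*\cP.$$
This is the identity at $u=0$, and over $\hat\fS$ we have $Y^{-1}Y'\equiv1$ modulo $E^{p-1}$.

Use $\Phi\circ Y'$ to identify $\cP_V$ with a submodule $M_V\subset D_V\otimes R((E))$. By (P3) and (\ref{exp}), $M_V\otimes\hat\fS=\cR_V$. Since $M_V$ is projective and $R((E))\cap\hat\fS=\fS$, we get
$$M_V=\cR_V\cap\big(D_V\otimes R((E))\big)=\Big\{\sum_n d_nE^n: d_n\in\Fil^{-n}D_V\Big\}.$$
So $M_V$ is the completed Rees module of $D_V$. In particular $\gr D_V=M_V/E$ is projective, and it is an exact tensor functor of $V$. Griffiths transversality is inherited from $D_V[1/p]$.

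Now set $E=p$. As $Y'$ is the identity there, $\Phi|_{u=0}$ maps $\sum p^{-i}\Fil^iD_V$ onto $\cP_V/u$. The pullback of $\Phi|_{u=0}$ by the Frobenius of $R$ is $\varphi$, and that of $\cP_V/u$ is $D_V$. This is strong divisibility.
\end{proof}

\subsection{Comparison with \'etale $\cG$-bundles}
Fontaine--Laffaille theory recovers $\omega_{et}(V)$ from $\omega_{crys}(V)$ only when $V$ has small weights, and $\cG$ may have no such faithful representation. We show that the whole torsor can be recovered nevertheless.

\begin{thm}
\label{FL}
Let $\fX/W$ be smooth and $h\le p-2$. Then $\omega_{et}\mapsto\omega_{crys}$ is an equivalence from crystalline fibre functors of height at most $h$ to filtered $F$-crystals with $\cG$-structure of height at most $h$.
\end{thm}
\begin{proof}
By (P1) and (\ref{lattice}), the source is the groupoid of prismatic torsors $(\cP,\Phi)$ of height at most $h$. Both sides satisfy \'etale descent. So it suffices to construct a quasi-inverse when $\fX=\Spf R$ has \'etale coordinates $t_i$, on those filtered $F$-crystals $D$ whose underlying torsor is trivial.

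The Rees construction \cite[\S2.2]{lo} turns the filtration of $D$ into a $\mathbb G_m$-equivariant torsor on $\mathbb A^1_R$. As $\cG$ is smooth and $\mathbb G_m$ is linearly reductive, this is formally isomorphic to the pullback of its fibre at $0$, and the isomorphism is algebraic because it respects the gradings. So the filtration is split by a cocharacter $\mu$ of $\cG_R$. Put $\mu'=\phi^*\mu$. Strong divisibility says that $\varphi=b\mu'(p)$ with $b\in\cG(R)$.

\emph{Forms.} Let $A$ be one of the $\fS^{(n)}$. Let $S_A$ be the $p$-adic completion of $A[E^i/i!]$, and let $\hat A=\varprojlim A[1/p]/E^i$. The composite $A\to S_A\to\hat A$ is injective. We have $\phi(E)=pc$ with $c\in S_A^\times$. The ideal $J_A=\ker(S_A\to A/E^p)$ is topologically generated by the $E^i/i!$ with $i\ge p$, so $\phi(J_A)\subset p^{p-1}S_A$. For an ideal $\mathfrak a$, write $\cG(\mathfrak a)$ for the points congruent to $1$ modulo $\mathfrak a$.

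The crystal $D$ has a value $D(S_A)$. By Griffiths transversality, the lattices $\cR_V\subset D_V(S_A)\otimes\hat A[1/E]$ do not depend on which projection $R\to A$ is used to define them. We compute using the first projection. A \emph{form} is a torsor $\cQ$ over $A$ together with an isomorphism $\cQ\otimes S_A\cong D(S_A)$. Forms have no nontrivial automorphisms. They are trivial modulo $E$, hence trivial, so they are classified by $\cG(S_A)/\cG(A)$. By smoothness each class has a representative $y\in\cG(J_A)$.

\emph{An operator on forms.} By (\ref{exp}), such a $y$ preserves the $\cR_V$. So $\cQ$ has a modification $\cP$ along $E$ with $\cP_V\otimes\hat A=\cR_V$, namely the one given by $\mu(E)^{-1}$. It is unique because $A[1/E]\cap\hat A=A$. The Frobenius of $D$ identifies $\phi^*\cP\otimes S_A[1/p]$ with $D(S_A)[1/p]$, through the matrix
$$T(y)=b\,\mu'(p)\,\phi(y)\,\mu'(pc)^{-1}.$$
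For $m>h$ we have
$$\mu'(p)\,\cG(p^mS_A)\,\mu'(p)^{-1}\subset\cG(p^{m-h}S_A).$$
For odd $p$ this follows by taking logarithms, since the weights of $\mu'$ on $\fg$ lie in $[-h,h]$. For $p=2$ we have $h=0$ and $\mu'$ is central. Since $\phi(y)\in\cG(p^{p-1}S_A)$, it follows that $T(y)\in\cG(S_A)$. So $T(\cQ):=\phi^*\cP$ is again a form. Its definition involves no choices, so $T$ commutes with the maps between the $\fS^{(n)}$.

\emph{The operator has a unique fixed point.} Call two forms $m$-close if they have representatives which are congruent modulo $p^m$. In that case we may take $y_1\in\cG(J_A)$ and $y_1^{-1}y_2\in\cG(p^mS_A)$. The image of $y_1^{-1}y_2$ in $\cG(A/E^p)$ lifts to $\cG(p^mA)$. After correcting $y_2$ by this lift we have $y_1^{-1}y_2\in\cG(p^mJ_A)$. Then
$$T(y_1)^{-1}T(y_2)\in\cG(p^{m+p-1-h}S_A),$$
so the images under $T$ are $(m+1)$-close.

The set of forms is complete for this notion of closeness, as one sees by choosing representatives successively. It is separated because $A$ is closed in $S_A$. Indeed, a sequence in $A$ which is Cauchy in $S_A$ is $p$-adically Cauchy in every $A/E^i$, so it converges in $A$, and $A\to S_A$ is continuous. Hence $T$ has exactly one fixed point.

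\emph{Conclusion.} The fixed point gives a torsor $\cP$ over $A$ with $\phi^*\cP=\cQ$, and hence a Frobenius $\Phi$. By uniqueness these are compatible as $A$ runs through the $\fS^{(n)}$. They define a prismatic torsor $\cP[D]$, functorially in $D$.

If $D$ comes from a prismatic torsor $\cP$, then $\phi^*\cP(A)$ is a form by (P2), and it is fixed by $T$ by (P3). So $\cP[D]=\cP$.

Conversely, let $D'$ be the crystal attached to $\cP[D]$. By construction there are compatible isomorphisms $\theta_A:D'(S_A)\cong D(S_A)$ commuting with Frobenius. Let $\theta_0:D'\cong D$ be the value of $\theta_\fS$ at $u=0$. Iterating Frobenius shows that $\theta_\fS-\theta_0\otimes 1$ vanishes to all orders in $u$, so it is zero. Compatibility over $\fS^{(1)}$, read modulo $E^2$, gives
$$\sum_i(t_i'-t_i)(\nabla_i\theta_0-\theta_0\nabla_i)=0,$$
where $t_i$ and $t_i'$ are the two images of the coordinates. The classes of $(t'_i-t_i)/E$ in $\fS^{(1)}/E$ are linearly independent over $R$, by the Hodge--Tate comparison for prismatic envelopes \cite[\S7]{bs1}. So $\theta_0$ is horizontal. It matches the Rees lattices by (P3), and hence the filtrations.
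\end{proof}

\subsection{Height $p$}

\begin{prop}
\label{sharp}
Let $k=\bar{\mathbb F}_p$ and $\fX=\Spf W\langle t^{\pm1}\rangle$. There is a crystalline $GL_{p+1}(\Zp)$-local system of height $p$ on $\fX_\eta$ which has no crystalline canonical model.
\end{prop}
\begin{proof}
Let $0\to\Zp(1)\to\bK\to\Zp\to0$ be the Kummer extension of $t$. Let $\bL\subset\Sym^p\bK$ be spanned by the $p$-th powers of the sections lifting $1\in\Zp$.

At $t=1$ we have $\bK=\Zp v\oplus\Zp\zeta$, with $\zeta$ a basis of $\Zp(1)$. The elements $\gamma_i=\binom pi v^{p-i}\zeta^i$ span a lattice $\Gamma=\bigoplus_{i=0}^p\Zp(i)$, and $(v+a\zeta)^p=\sum a^i\gamma_i$. The Vandermonde determinant of $0,1,\dots,p$ has valuation one, so
$$\bL_1=\Big\{\sum c_i\gamma_i\in\Gamma: c_1\equiv c_p \bmod p\Big\}.$$
In particular $\bL$ is a lattice in $\Sym^p\bK[1/p]$, which is crystalline of height $p$.

We have $\fM(\Gamma)=\bigoplus\fS e_i$, where $\phi(e_i)$ is a unit times $E^{-i}e_i$. The module $\fM(\bL_1)$ is the kernel of the map from $\fM(\Gamma)$ to the \'etale $\phi$-module of $\Gamma/\bL_1$, which is a line over $k((u))$. This map kills $e_i$ for $i\ne1,p$. The images of $e_1$ and $e_p$ are nonzero, and their ratio $f$ satisfies $p\ord_u(f)-p=\ord_u(f)-1$. So $\ord_u(f)=1$. A basis of $\fM(\bL_1)$ is therefore obtained by replacing $e_1$ with $e_1-cue_p$, for a unit $c$, and $e_p$ with $pe_p$.

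Let $f_0,f_1$ be the standard basis of $D_{crys}(\Q_p\oplus\Q_p(1))$, so that $\varphi f_0=f_0$ and $\varphi f_1=p^{-1}f_1$. By the above, Kisin's lattice at $t=1$ is
$$D_1=Wf_0^p\oplus\bigoplus_{i=1}^ppWf_0^{p-i}f_1^i.$$
Choose $x\in1+pW$ such that $\ell=\log x$ has valuation one. A crystalline canonical model has fibre $D_1$ at $x$ as well, since it is a crystal. This fibre is strongly divisible, since $x$ is a Teichm\"uller point for some Frobenius lift. At $x$, the line $\Fil^0$ of the Kummer isocrystal is spanned by $f_0\pm\ell f_1$. So $(f_0\pm\ell f_1)^p$ lies in $\Fil^0D_1$. In its image under $\varphi$ the coefficient of $f_1^p$ is a unit, so the image is not in $D_1$. This is a contradiction.
\end{proof}

\section{Filtered $F$-crystals on Shimura varieties of parahoric level}
\label{S3}

\subsection{Smooth case}

\subsubsection{}
Let $(G,X)$ be any Shimura datum and $\sK=\sK_p\sK^p$ a neat level with $\sK_p$ parahoric. Let $G^c$ be the quotient of $G$ used in \cite[\S3.1]{lo}, and let $\cG^c$ be its parahoric model corresponding to $\sK_p$. The tower at $p$ defines a fibre functor
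$$\omega_{et}:\Rep_\Zp(\cG^c)\to\Lisse_\Zp(\Sh_\sK).$$
Let $K$ be a finite extension of a $p$-adic completion of the reflex field.

\begin{thm}
\label{shim}
Let $\fX/\cO_K$ be a smooth formal model of an open subspace of $\Sh_{\sK,K}^{an}$ at whose classical points $\omega_{et}$ is crystalline. If $e\le p-1$, then $\omega_{et}$ has a canonical lattice on $\fX$. If $e=1$, this is a crystalline canonical model. These objects are compatible with those prime-to-$p$ Hecke operators and maps of parahoric Shimura data which extend to the models.
\end{thm}
\begin{proof}
A local system on $\fX_\eta$ which is crystalline at all classical points is crystalline \cite{gy}. By \cite{lz}, $\omega_{et}$ is de Rham, so its Hodge--Tate weights are constant on each component of $\Sh_\sK$. At a special point they are given by the minuscule cocharacter of the datum. So the height is at most $1\le p-1$. Now apply (\ref{lattice}), (\ref{main}) and the uniqueness in (\ref{defs}).
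\end{proof}

\subsubsection{}
The hypothesis holds for the integral canonical models of abelian type at every hyperspecial prime \cite{my}. So (\ref{shim}) contains Lovering's theorem, and gives strong divisibility at $p=2$ as well. The hypothesis also holds on the smooth locus of any model of Hodge type and parahoric level over which the abelian scheme extends.

\subsection{Singular case}
Lovering's models are functorial in the Shimura datum, and on a Siegel variety they are given by the Dieudonn\'e crystal \cite[\S\S3.1, 3.3]{lo}. We show that no theory on the full crystalline site can keep both properties at parahoric level.

\subsubsection{}
Let $p$ be odd and $k=\bar{\mathbb F}_p$. Let $F=\Q(\pi)$ and $W'=W[\varpi]$, with $\pi^2=\varpi^2=-p$. Take a supersingular elliptic curve $C_0/k$ with an action of $\cO_F$. Let $C^+/W'$ be its canonical lift, on whose invariant differentials $\pi$ acts by $\varpi$. Let $C^-$ be the pullback of $C^+$ under $\varpi\mapsto-\varpi$. For a sequence $\sigma$ of two plus and two minus signs, put $B^\sigma=\prod_iC^{\sigma_i}$, with the product polarisation. All the $B^\sigma$ lift $C_0^4$.

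Embed $W'$ in $\mathbb C$ and let $\Lambda=H_1(B^{++--}(\mathbb C),\Z)$. This is a self-dual hermitian $\cO_F$-lattice of signature $(2,2)$. Writing $\nu$ for the similitude character, put
$$\cG=\{g\in GU(\Lambda):{\det}_{\cO_F}(g)=\nu(g)^2\}.$$
Its generic fibre $G$, with the Hodge structure of $\Lambda$, is a Shimura datum of Hodge type. The condition on the determinant makes the Weil classes into Hodge classes. Over $\Zp$ the group $\cG$ is smooth, and its special fibre is an extension of the connected group $GSO_4$ by a vector group. As the stabiliser of a self-dual lattice with connected fibres, it is parahoric.

Fix $N\ge3$ prime to $p$, and let $\sK$ be the principal level $N$ subgroup for $\Lambda$. As in \cite{kp}, let $\cS$ be the normalisation of the Siegel scheme $\mathcal A_{4,N}/W$ in $\Sh_{\sK,W[1/p]}$. Let $\D$ be the crystal $H^1_{crys}$ of the universal abelian scheme on $\cS_k$.

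\begin{thm}
\label{weil}
There is no $\cG$-torsor $\cP$ on the crystalline site of $\cS_k/W$ whose pushout to $GSp(\Lambda)$ is isomorphic to the torsor of the polarised crystal $\D$ by an isomorphism which is $\cO_F$-linear at closed points.
\end{thm}

\subsubsection{}
Write $k[\epsilon]$ for the dual numbers. For $c\in\Z$, let $C_c$ be the pullback of $C^+$ along the map $W'\to k[\epsilon]$ sending $\varpi$ to $c\epsilon$. As a first order deformation of $C_0$, it is linear in $c$.

\begin{lem}
\label{tangent}
There is a point $y\in\cS(k[\epsilon])$ whose abelian scheme is $C_3\times C_{-1}\times C_{-1}\times C_{-1}$.
\end{lem}
\begin{proof}
Let $M/W[1/p]$ be the moduli scheme of principally polarised abelian fourfolds with level $N$ structure and a compatible $\cO_F$-action of signature $(2,2)$. The geometric components of $\Sh_\sK$ are defined over $W[1/p]$, because $\nu(\cG(\Zp))=\Z_p^\times$. Each maps isomorphically onto a component of $M$, because a unitary automorphism of a lattice which is trivial modulo $N$ has determinant $1$. The variety $B^{++--}$ gives a point of $\cS(W')$. Let $x$ be its reduction.

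We claim that every $B^\sigma$ comes from a point of $\cS(W')$ reducing to $x$. Consider the deformations of $C_0\times C_0$, with its polarisation and action, for which $\pi$ has trace zero on the Lie algebra. Their local model consists of the symmetric $2\times2$ matrices of trace zero with square $-p$ \cite[\S4]{pa}. So over $W'$ the deformation space is
$$Z=\Spec W'[[a,b]]/(a^2+b^2-\varpi^2),$$
which is normal and local. It contains both $C^+\times C^-$ and $C^-\times C^+$. Suppose that the claim holds for $\sigma$, and that $\sigma'$ is obtained by exchanging two opposite signs. Keeping the other two factors constant, we get a family over $Z$ containing $B^\sigma$ and $B^{\sigma'}$. Its generic fibre is connected, so it maps to the component of $\Sh_\sK$ containing $B^\sigma$. By normality the map extends to $Z\to\cS$, and it sends the closed point to $x$. This proves the claim.

Reducing modulo $p$, each $B^\sigma$ gives a tangent vector to $\cS_k$ at $x$. Let $y$ be the sum of the vectors for $++--$, $+-+-$ and $+--+$. The tangent map to $\mathcal A_{4,N}$ is linear, and the three sign vectors add up to $(3,-1,-1,-1)$.
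\end{proof}

\subsubsection{}
We now prove (\ref{weil}). Crystals on $k[\epsilon]$ are modules with connection over the completed divided power envelope
$$S=\widehat{\bigoplus_{n\ge0}}\;W\frac{\epsilon^n}{\lfloor n/2\rfloor!}\subset W[1/p][[\epsilon]],\qquad\phi(\epsilon)=\epsilon^p,$$
in which $\epsilon$ is now a variable. A horizontal section is determined by its value at $\epsilon=0$.

Suppose that $\cP$ exists. The isomorphism $y^*\cP_{\Lambda^\vee}\cong y^*\D$ is $\cO_F$-linear at $\epsilon=0$, so it is $\cO_F$-linear. The crystal $\cP_\nu$ is trivial, since the polarisation of $\D$ takes values in the trivial crystal. Also $\det_{\cO_F}\Lambda^\vee\cong\cO_F\otimes\nu^{-2}$ as representations of $\cG$ over $\Zp$. So the crystal $\det_{\cO_F}y^*\D$ is trivial. We show that this is false.

Put $S_F=S\otimes\cO_F$ and $z=\epsilon^p/\pi$. Then $z^2=-\epsilon^{2p}/p$ lies in the maximal ideal of $S$. The module $H^1_{crys}(C_c)(S)$ is free of rank one over $S_F$. Choose a basis $f_c$, and write the Verschiebung as $V(f_c)=v_c\,\phi^*f_c$. Then $v_c$ divides $p$.

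The Hodge filtration of $C_c$ is the kernel of $\pi-c\epsilon$, so it is generated by $(\pi+c\epsilon)f_c$. Modulo $p$, the image of $V$ is the pullback of this filtration by the Frobenius map $k[\epsilon]\to S/p$, as one sees by lifting the curve to $S/p$. So $(v_c)=(p,\pi+c\epsilon^p)$. Moreover
$$(\pi+c\epsilon^p)(\pi-c\epsilon^p)=-p(1-c^2z^2)$$
is $p$ times a unit. Hence $v_c$ is a unit times $\pi(1+cz)$. By (\ref{tangent}), $\det_{\cO_F}y^*\D(S)$ has a basis $f$ with
$$V(f)=v\,\phi^*f,\qquad v/v(0)\in(1+3z)(1-z)^3S_F^\times.$$

As the crystal is trivial, it has a horizontal section $\lambda f$ with $\lambda\in S_F$ and $\lambda(0)=1$. The sections $V(\lambda f)$ and $v(0)\phi^*(\lambda f)$ are horizontal and agree at $\epsilon=0$. So $\lambda v=v(0)\phi(\lambda)$, and
$$\lambda=\prod_{n\ge0}\phi^n(v/v(0))^{-1}$$
as power series in $\epsilon$.

Let $\bar S_F$ be the image of $S_F$ in power series modulo $\epsilon^{3p+1}$, where the product is finite. For $n\ge1$ the element $\phi^n(z)=\epsilon^{p^{n+1}}/\pi$ lies in $\bar S_F$ and is nilpotent there. Also $(1+cz)^{-1}$ is a unit times $1-cz$. So, up to a unit of $\bar S_F$, the series $\lambda$ equals
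$$(1-3z)(1+z)^3\equiv1-6z^2-8z^3.$$
This must therefore lie in $\bar S_F$. Its coefficient of $\epsilon^{3p}$ is $8/(p\pi)$. But $\lfloor3p/2\rfloor!$ is divisible by $p$ exactly once, so the coefficient of $\epsilon^{3p}$ in any element of $S_F$ lies in $p^{-1}W[\pi]$. As $p$ is odd, this is a contradiction. \qed

\end{document}
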